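# Salce's lemma and a classification theorem for $n$-cotorsion pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huerta, Mendoza and Pérez showed that a left $n$-cotorsion pair gives a complete left cotorsion pair. We determine which complete cotorsion pairs arise in this way, and show that each extends to a two-sided $n$-cotorsion pair and to a chain of $n$ complete cotorsion pairs. We deduce a higher Salce lemma. It holds in all triangulated and Frobenius categories and over all $1$-Iwanaga–Gorenstein rings, but for every $n\ge2$ it fails over a $2$-Iwanaga–Gorenstein algebra. We also classify $n$-cotorsion pairs in triangulated categories, and determine when a set-generated $n$-cotorsion pair of modules lifts to complexes.

## 1. Introduction

Throughout, $n\ge 2$. The category $\mathcal C$ is one of the following:

- an exact category, for example an abelian one, with $\mathbb E^i=\operatorname{Ext}^i$;
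- an extriangulated category [NP] with enough projectives and injectives, with the groups $\mathbb E^i$ of [LN].

The second case includes triangulated categories, where conflations are triangles and $\mathbb E^i(X,Y)=\operatorname{Hom}(X,Y[i])$. Classes of objects contain $0$ and are closed under isomorphism.

Put
$$\mathcal A^{\perp_{\le j}}=\{Y:\mathbb E^i(\mathcal A,Y)=0\text{ for }1\le i\le j\},$$
write $\mathcal A^{\perp_1}$ when $j=1$, and define left orthogonals dually. Let $\mathcal B^\wedge_0=\mathcal B$. Let $\mathcal B^\wedge_{q+1}$ consist of the objects $C$ admitting a conflation $L\to B\to C$ with $B\in\mathcal B$ and $L\in\mathcal B^\wedge_q$. Define $\mathcal A^\vee_p$ dually.

A *special $\mathcal A$-precover* of $C$ is a conflation $K\to A\to C$ with $A\in\mathcal A$ and $K\in\mathcal A^{\perp_1}$. The class $\mathcal A$ is *special precovering* if every object has one. A class $\mathcal J$ is *cogenerating* if every $C$ admits a conflation $C\to J\to C'$ with $J\in\mathcal J$. A *complete cotorsion pair* is a pair $(\mathcal X,\mathcal Y)$ of summand-closed classes such that $\mathbb E^1(\mathcal X,\mathcal Y)=0$ and every $C$ admits conflations $Y\to X\to C$ and $C\to Y'\to X'$ with $X,X'\in\mathcal X$ and $Y,Y'\in\mathcal Y$.

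Following [HMP, HZ], $(\mathcal A,\mathcal B)$ is a *left $n$-cotorsion pair* if:

1. $\mathcal A$ is closed under summands;
2. $\mathcal B\subseteq\mathcal A^{\perp_{\le n}}$;
3. every $C$ admits a conflation $K\to A\to C$ with $A\in\mathcal A$ and $K\in\mathcal B^\wedge_{n-1}$.

*Right $n$-cotorsion pairs* are defined dually, and an *$n$-cotorsion pair* is a pair that is both. Call a left pair *closed* if $\mathcal B=\mathcal A^{\perp_{\le n}}$. Every left pair becomes closed on enlarging $\mathcal B$, and every two-sided pair is closed.

### Previous results

The main theorem of [HMP, Theorem 2.7] says that a left $n$-cotorsion pair in an abelian category satisfies
$$\mathcal A={}^{\perp_{\le n}}\mathcal B={}^{\perp_1}(\mathcal B^\wedge_{n-1}).$$
Thus $(\mathcal A,\mathcal B^\wedge_{n-1})$ is a complete *left* cotorsion pair. He and Zhou [HZ] extended the theory to extriangulated categories.

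Two-sided pairs are known to arise from hereditary complete cotorsion pairs and from $(n+1)$-cluster tilting subcategories [HMP, Proposition 4.1 and Theorem 5.26]. In the cluster tilting case there is also a chain of cotorsion pairs [IY, Theorem 3.1], [LN, §5]. Further constructions of left and right pairs appear in [LZ, ChZ]. The papers [CZ, CLZ] study mutation and reduction for a weaker notion, which requires only mutual orthogonality and the existence of approximations.

For $n=1$, Salce's lemma [Sa] says that, given enough projectives and injectives, a cotorsion pair that is complete on one side is complete on both. To my knowledge, no analogue for $n\ge2$ has been proved or disproved, and no intrinsic description has been given of the cotorsion pairs that come from $n$-cotorsion pairs.

### New results

**Theorem A.** *Let $\mathcal A$ be special precovering and closed under summands. Put $\mathcal B=\mathcal A^{\perp_{\le n}}$ and $\omega=\mathcal A\cap\mathcal A^{\perp_1}$. Let $\mathcal J\subseteq\mathcal B$ be a cogenerating class, for instance the injectives if there are enough of them. The following are equivalent.*

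- **(a)** *$\mathbb E^i(\mathcal A,\omega)=0$ for $2\le i\le n$.*
- **(b)** *$(\mathcal A^\vee_p,\mathcal B^\wedge_q)$ is a complete cotorsion pair for all $p,q\ge0$ with $p+q=n-1$.*
- **(c)** *$(\mathcal A,\mathcal B^\wedge_{n-1})$ is a complete cotorsion pair.*
- **(d)** *$(\mathcal A,\mathcal B)$ is a left $n$-cotorsion pair and $\mathcal B^\wedge_{n-1}$ is closed under extensions.*
- **(e)** *$(\mathcal A,\mathcal B)$ is a left $n$-cotorsion pair and every $J\in\mathcal J$ has a special $\mathcal A$-precover $K_J\to A_J\to J$ with $A_J\in\mathcal B$.*

*If these hold, then $(\mathcal A,\mathcal B)$ is a two-sided $n$-cotorsion pair, and for $p+q=n-1$,*
$$\mathcal A^\vee_p={}^{\perp_{\le q+1}}\mathcal B,\qquad \mathcal B^\wedge_q=\mathcal A^{\perp_{\le p+1}},\qquad \mathcal A^\vee_p\cap\mathcal B^\wedge_q=\mathcal A\cap\mathcal B=\omega. \tag{1}$$

We call such $n$-cotorsion pairs *regular*. By (b), regularity is self-dual. Condition (a) assumes no finite resolutions; their existence is part of the conclusion.

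Suppose there are enough injectives. Then a complete cotorsion pair equals $(\mathcal A,\mathcal B^\wedge_{n-1})$ for some left $n$-cotorsion pair if and only if it satisfies (a). These cotorsion pairs correspond bijectively to the regular $n$-cotorsion pairs.

**Theorem B (higher Salce lemma).** *Suppose that $\mathcal C$ has enough injectives and that either*

- **(i)** *$\mathbb E^i(I,-)=0$ for all injective $I$ and all $i\ge2$, or*
- **(ii)** *$\mathbb E^{n+1}=0$.*

*Then every closed left $n$-cotorsion pair is two-sided and regular.*

*Both bounds are sharp for every $n\geq2$. There are closed left $n$-cotorsion pairs that are not right $n$-cotorsion pairs over a $2$-Iwanaga–Gorenstein Nakayama algebra, and over an algebra of global dimension $n+1$. There is also a two-sided $n$-cotorsion pair that is not regular.*

Condition (i) holds in all triangulated and Frobenius categories. It also holds in $\operatorname{Mod}R$ when $R$ is Iwanaga–Gorenstein of dimension at most $1$ [EJ, Theorem 9.1.10].

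**Theorem C.** *Let $\mathcal C$ be triangulated.*

1. *The map $(\mathcal A,\mathcal B)\mapsto(\mathcal A,\mathcal A^{\perp_1})$ is a bijection from all $n$-cotorsion pairs to the complete cotorsion pairs satisfying (a).*
2. *Let $\omega$ be a functorially finite additive subcategory, closed under summands, with $\omega\subseteq\omega^{\perp_{\le n}}={}^{\perp_{\le n}}\omega=:\mathcal Z$. Then the $n$-cotorsion pairs with $\mathcal A\cap\mathcal B=\omega$ correspond bijectively to the $t$-structures on the Iyama–Yoshino reduction $\mathcal Z/[\omega]$. The aisle corresponding to $(\mathcal A,\mathcal B)$ is $\mathcal A/[\omega]$.*

In particular, the $n$-cotorsion pairs with $\mathcal A\cap\mathcal B=0$ correspond to the $t$-structures on $\mathcal C$. The analogue of part 2 for $n=1$ is due to Zhou and Zhu [ZZ1, ZZ2]. Section 5 makes the classification explicit for $(n+1)$-Calabi–Yau categories of finite type, and counts the pairs in type $A$.

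For a class $\mathcal X$ of modules, let $\widetilde{\mathcal X}$ be the class of exact complexes with cycles in $\mathcal X$. Given $(\mathcal A,\mathcal B)$, let $\mathrm{dg}\mathcal A$ be the class of complexes with terms in $\mathcal A$ all of whose maps to objects of $\widetilde{\mathcal B}$ are null-homotopic. Define $\mathrm{dg}\mathcal B$ dually. These are the classes considered in [G] and [HMP, §6].

**Theorem D.** *Let $(\mathcal A,\mathcal B)$ be an $n$-cotorsion pair in $\operatorname{Mod}R$ with $\mathcal A^{\perp_1}=\mathcal S^{\perp_1}$ for a set $\mathcal S$. The following are equivalent.*

1. *$(\mathcal A,\mathcal B)$ is regular.*
2. *$(\widetilde{\mathcal A},\mathrm{dg}\mathcal B)$ is a left $n$-cotorsion pair in $\operatorname{Ch}(R)$.*
3. *$(\mathrm{dg}\mathcal A,\widetilde{\mathcal B})$ is a right $n$-cotorsion pair in $\operatorname{Ch}(R)$.*
4. *Both are regular two-sided $n$-cotorsion pairs.*

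Lifting was known for hereditary cotorsion pairs [G, YD]. For $n\ge2$, the hypotheses of the lifting theorem [HMP, Theorem 6.10] hold only for the pair (all objects, injectives); see Remark 6.2.

We do not classify the non-regular pairs in abelian categories.

## 2. Preliminaries

We use the long exact sequences for $\mathbb E^i$ and three standard diagram facts.

- **(F1)** Conflations $K\to W\to Y$ and $C\to Y\to X$ yield conflations $K\to P\to C$ and $P\to W\to X$.
- **(F2)** Conflations $K\to X\to Z$ and $C\to J\to Z$ yield conflations $C\to P\to X$ and $K\to P\to J$.
- **(F3)** If $\mathbb E^2(J,L)=0$, then conflations $L\to B\to K$ and $K\to P\to J$ yield conflations $B\to Q\to J$ and $L\to Q\to P$.

In an exact category, (F1) and (F2) are pullbacks. In general they are (ET4)$^{\rm op}$ and [NP, Proposition 3.15]. For (F3), lift the class of the second conflation along the surjection $\mathbb E^1(J,B)\to\mathbb E^1(J,K)$, and apply (ET4), that is, the Noether isomorphism.

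**Lemma 2.1.**

1. *If $\mathbb E^j(X,\mathcal B)=0$ for $i\le j\le i+q$, then $\mathbb E^i(X,\mathcal B^\wedge_q)=0$. Dually, if $\mathbb E^j(\mathcal A,Y)=0$ for $i\le j\le i+p$, then $\mathbb E^i(\mathcal A^\vee_p,Y)=0$.*
2. *If $\mathcal A$ is special precovering and closed under summands, then $\mathcal A={}^{\perp_1}(\mathcal A^{\perp_1})$.*
3. *Let $\mathcal B=\mathcal A^{\perp_{\le n}}$. If $W\in\mathcal A$ is a summand of an object of $\mathcal B^\wedge_{n-1}$, then $W\in\mathcal B$.*

*Proof.* Part 1 follows by induction from the long exact sequences. For part 2, a special precover of an object of ${}^{\perp_1}(\mathcal A^{\perp_1})$ splits.

For part 3, take a conflation $L\to B\to W\oplus W'$ with $B\in\mathcal B$ and $L\in\mathcal B^\wedge_{n-2}$. By part 1, $\mathbb E^1(W,L)=0$, so the inclusion of $W$ lifts to $B$. Thus $W$ is a retract of $B$, and lies in the orthogonal class $\mathcal B$. ∎

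**Lemma 2.2.** *Let $\mathcal A$ be special precovering. Put $\mathcal Y_j=\mathcal A^{\perp_{\le j}}$, $\mathcal B=\mathcal Y_n$ and $\omega=\mathcal A\cap\mathcal Y_1$, and assume $\omega\subseteq\mathcal B$. For $1\le j<n$, every $Y\in\mathcal Y_j$ admits a conflation*
$$Y'\to W\to Y,\qquad W\in\omega,\quad Y'\in\mathcal Y_{j+1}.\tag{2}$$
*Moreover, $\mathcal Y_j=\mathcal B^\wedge_{n-j}$ for $1\le j\le n$.*

*Proof.* Take a special precover $Y'\to W\to Y$. Both ends lie in $\mathcal Y_1$, so $W\in\omega$. For $A\in\mathcal A$ and $2\le i\le j+1$, the outer terms of the exact sequence
$$\mathbb E^{i-1}(A,Y)\to\mathbb E^i(A,Y')\to\mathbb E^i(A,W)$$
vanish. Hence $Y'\in\mathcal Y_{j+1}$. Descending induction gives $\mathcal Y_j\subseteq\mathcal B^\wedge_{n-j}$. Lemma 2.1(1) gives the reverse inclusion. ∎

## 3. The criterion and the higher Salce lemma

### Proof of Theorem A

Write $\mathcal Y_j=\mathcal A^{\perp_{\le j}}$.

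**(a) ⇒ (b) and (1).** By Lemma 2.1(1), $\mathbb E^1(\mathcal A^\vee_{j-1},\mathcal Y_j)=0$. For $1\le j\le n$, consider the statements:

- $(P_j)$ Every $C$ admits a conflation $Y\to X\to C$ with $X\in\mathcal A^\vee_{j-1}$ and $Y\in\mathcal Y_j$.
- $(E_j)$ Every $C$ admits a conflation $C\to Y\to X$ with $X\in\mathcal A^\vee_{j-1}$ and $Y\in\mathcal Y_j$.

Statement $(P_1)$ is a hypothesis. We prove the others by alternating Salce's pullback argument [Sa] with an inductive step modelled on Auslander–Buchweitz [AB].

Assume $(P_j)$. Given $C$, choose $C\to J\to Z$ with $J\in\mathcal J$, and choose $Y\to X\to Z$ as in $(P_j)$. By (F2) there are conflations $C\to P\to X$ and $Y\to P\to J$. Since $Y,J\in\mathcal Y_j$, we have $P\in\mathcal Y_j$. This proves $(E_j)$.

Assume $(E_j)$ with $j<n$. Given $C$, choose $C\to Y\to X$ as in $(E_j)$, and choose $Y'\to W\to Y$ as in (2). By (F1) there are conflations $Y'\to P\to C$ and $P\to W\to X$. The second shows $P\in\mathcal A^\vee_j$. This proves $(P_{j+1})$.

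Next we show that
$$\mathcal Y_j\cap{}^{\perp_1}\mathcal Y_j=\omega\qquad(1\le j\le n).\tag{3}$$
The inclusion $\supseteq$ follows from (a). Let $V$ belong to the left side. Apply (2) with index $\min(j,n-1)$ to obtain $Y'\to W\to V$ with $W\in\omega$ and $Y'\in\mathcal Y_j$. This conflation splits, so $V\in\omega$.

By $(E_n)$, the class $\mathcal B$ is special preenveloping. Lemmas 2.1 and 2.2 give
$$\mathcal A\subseteq{}^{\perp_{\le n}}\mathcal B\subseteq{}^{\perp_1}(\mathcal B^\wedge_{n-1})={}^{\perp_1}\mathcal Y_1=\mathcal A.$$
By (3), $\mathcal B\cap{}^{\perp_1}\mathcal B\subseteq\mathcal A$. So the dual of Lemma 2.2 applies to $\mathcal B$, and gives ${}^{\perp_{\le j}}\mathcal B=\mathcal A^\vee_{n-j}$.

We now have the first two formulas in (1). They show that $\mathcal A^\vee_p$ and $\mathcal B^\wedge_q$ are closed under summands. Together with $(P_{p+1})$ and $(E_{p+1})$, this proves (b). The last formula in (1) follows from (3) and (a). The cases $p=0$ and $q=0$ show that $(\mathcal A,\mathcal B)$ is a two-sided $n$-cotorsion pair.

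**(b) ⇒ (c) ⇒ (d).** Take $p=0$, and note that the right class of a complete cotorsion pair is closed under extensions.

**(d) ⇒ (e).** Choose $K_J\to A_J\to J$ with $A_J\in\mathcal A$ and $K_J\in\mathcal B^\wedge_{n-1}$. Since $J\in\mathcal B$, extension closure gives $A_J\in\mathcal B^\wedge_{n-1}$. Then $A_J\in\mathcal B$ by Lemma 2.1(3).

**(e) ⇒ (a).** Let $W\in\omega$. Choose $W\to J\to Z$ with $J\in\mathcal J$, and take $K_J\to A_J\to J$ as in (e). By (F1) there are conflations
$$K_J\to L\to W,\qquad L\to A_J\to Z.$$
The first splits, so $L\cong K_J\oplus W\in\mathcal Y_1$.

Choose also $K\to A\to Z$ with $A\in\mathcal A$ and $K\in\mathcal B^\wedge_{n-1}\subseteq\mathcal Y_1$. By (F2) there are conflations $L\to P\to A$ and $K\to P\to A_J$. Both split, so
$$K_J\oplus W\oplus A\cong K\oplus A_J\in\mathcal B^\wedge_{n-1}.$$
Lemma 2.1(3) gives $W\in\mathcal B$. ∎

The positive part of Theorem B is the following proposition, with $\mathcal J$ the class of injectives.

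**Proposition 3.1.** *Let $(\mathcal A,\mathcal B)$ be a closed left $n$-cotorsion pair, and let $\mathcal J\subseteq\mathcal B$ be cogenerating. Suppose that $\mathbb E^i(\mathcal J,\mathcal B)=0$ for $2\le i\le n$, or that $\mathbb E^{n+1}(\mathcal A,\mathcal B)=0$. Then the pair is two-sided and regular.*

*Proof.* In the first case, let $J\in\mathcal J$. Choose conflations $K\to A_J\to J$ and $L\to B\to K$ with $A_J\in\mathcal A$, $B\in\mathcal B$ and $L\in\mathcal B^\wedge_{n-2}$. Lemma 2.1(1) gives $\mathbb E^2(J,L)=0$. By (F3) there are conflations $B\to Q\to J$ and $L\to Q\to A_J$. Thus $Q\in\mathcal B$ and $A_J\in\mathcal B^\wedge_{n-1}$. By Lemma 2.1(3), $A_J\in\mathcal B$, so (e) holds.

In the second case, the long exact sequence gives $\mathcal B^\wedge_1=\mathcal B$. Hence $\mathcal B^\wedge_{n-1}=\mathcal B$, and (d) holds. ∎

## 4. Sharpness

This section completes the proof of Theorem B. Algebras are finite-dimensional over a field, and we work with finite-dimensional modules. We write $S_a$ and $P_a$ for the simple and the indecomposable projective module at a vertex $a$.

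### 4.1. Failure in Gorenstein dimension two

Let $m=n+3$. Let $\Lambda$ be the cyclic Nakayama algebra with vertices $\mathbb Z/m$ whose projectives $P_0,\dots,P_{m-1}$ have lengths
$$(4,4,3,\underbrace{2,\dots,2}_{n-1},4).$$
Write $[a,b)$ for the uniserial module with composition factors $S_a,\dots,S_{b-1}$, from top to socle. Then
$$P_{-1}=[-1,3),\quad P_0=[0,4),\quad P_1=[1,5),\quad P_2=[2,5),\quad P_a=[a,a+2)\ \ (3\le a\le m-2).$$

The indecomposable injectives are $[-1,1)$, $[-1,2)$ and the $P_a$ with $a\ne2,3$. For $b=1,2$ there are exact sequences
$$0\to P_3\to P_b\to P_{-1}\to[-1,b)\to0,$$
$$0\to P_{b+1}\to P_1\to[-1,b+1)\to[-1,1)\to0.$$
So $\Lambda$ is $2$-Iwanaga–Gorenstein.

Define
$$\mathcal A=\operatorname{add}\bigl(\Lambda\oplus[0,1)\oplus[0,2)\oplus[1,2)\oplus[1,4)\oplus[2,4)\oplus[3,4)\bigr),\qquad\mathcal B=\mathcal A^{\perp_{\le n}}.$$
The syzygies $T_j=\Omega^jS_3$ are
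$$T_j=S_{3+j}\ \ (0\le j\le n-1),\qquad T_n=[0,3),\qquad T_{n+1}=S_3.$$
Also $\Omega[a,4)=T_1$ for $a=1,2,3$, $\Omega[0,b)=[b,4)$ for $b=1,2$, and $\Omega[1,2)=P_2$. Thus, for $A\in\mathcal A$ and $1\le i\le n$, the simple $S_3$ does not occur in the top of $\Omega^iA$. Hence $S_3\in\mathcal B$.

The projective covers of $T_1,\dots,T_n$ are injective, and so lie in $\mathcal B$. Therefore $T_j\in\mathcal B^\wedge_{n+1-j}$ for $1\le j\le n+1$.

**The pair is a left $n$-cotorsion pair.** The indecomposables outside $\mathcal A$ are $T_1,\dots,T_n$, together with $[b,3)$ and $[-1,b)$ for $b=1,2$. They admit exact sequences
$$0\to T_{j+1}\to P_{3+j}\to T_j\to0\qquad(1\le j\le n),$$
$$0\to S_3\to[b,4)\to[b,3)\to0,$$
$$0\to T_n\to P_{-1}\oplus[0,b)\to[-1,b)\to0.$$
All middle terms lie in $\mathcal A$, and all kernels lie in $\mathcal B^\wedge_{n-1}$.

**It is not a right $n$-cotorsion pair.** The module $I=[-1,2)$ has socle $S_1$, and $J=I/S_1=[-1,1)$ is injective. The composition factors of $J$ are $S_0\in\mathcal A$ and $S_{-1}=\Omega^{n-1}S_3$. Since $S_3\in\mathcal A$, we get $\operatorname{Ext}^1(J,\mathcal B)=0$.

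Suppose $0\to S_1\to B\to X\to0$ is exact with $B\in\mathcal B$ and $X\in\mathcal A^\vee_{n-1}$. The inclusion of $S_1$ extends to a map $I\to B$. This map is injective, because it is injective on the socle. So $J$ embeds in $X$, and hence in an object of $\mathcal A$. As $J$ is injective, it follows that $J\in\mathcal A$, a contradiction.

### 4.2. Global dimension $n+1$, and a non-regular two-sided pair

Take the quiver
$$0\xrightarrow{d}1\xrightarrow{d}\cdots\xrightarrow{d}n+1$$
and add one arrow $\beta:s\to2$. There are two cases: either $s$ is a new vertex, or $s=0$. Let $\Gamma$ be the path algebra modulo all paths of length two. In both cases its global dimension is $n+1$. A $\Gamma$-module $X$ is a complex $(X^\bullet,d)$ in degrees $0,\dots,n+1$, together with a map $\beta:X^s\to X^2$ satisfying $d\beta=0$.

Let $M=P_0/S_1$. The resolution $0\to P_{n+1}\to\dots\to P_0\to M\to0$ gives $\operatorname{Ext}^i(M,X)=H^i(X^\bullet)$ for $i\ge1$. Put $\mathcal A=\operatorname{add}(\Gamma\oplus M)$. Then
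$$\mathcal B:=\mathcal A^{\perp_{\le n}}=\{X:H^1(X^\bullet)=\dots=H^n(X^\bullet)=0\}.$$
The modules $P_1,\dots,P_{n+1}$ lie in $\mathcal B$, so $S_2,\dots,S_{n+1}\in\mathcal B^\wedge_{n-1}$.

**In both cases the pair is a left $n$-cotorsion pair.** Given $X$, choose a projective cover whose generators at vertex $0$ form a basis of $X^0$ extending a basis of $\ker(d:X^0\to X^1)$. For each generator in this kernel, the map $P_0\to X$ factors through $M$. Replacing those copies of $P_0$ by $M$ gives an epimorphism $A\to X$ with $A\in\mathcal A$.

Its kernel lies in $\operatorname{rad}A$, so it is semisimple and vanishes at the vertices $0$ and $s$. The map $A^1\to X^1$ is bijective: the remaining generators at $0$ give a basis of $dX^0$, and the generators at $1$ give a basis of a complement. So the kernel is a sum of copies of $S_2,\dots,S_{n+1}$, and lies in $\mathcal B^\wedge_{n-1}$.

**In both cases (a) fails.** We have $H^1(P_s^\bullet)=0$ and $H^2(P_s^\bullet)\ne0$. Thus $P_s\in\omega\setminus\mathcal B$.

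**If $s$ is a new vertex, the pair is two-sided.** Here $M=S_0$. The exact sequences $0\to S_j\to P_{j-1}\to\dots\to P_0\to M\to0$ show that $S_0,\dots,S_{n-1}\in\mathcal A^\vee_{n-1}$.

Given $X$, choose cycles $z$ representing a basis of $H^i(X^\bullet)$ for each $1\le i\le n$. For each $z$, adjoin a basis vector $e_z$ in degree $i-1$ with $de_z=z$. The resulting module $B\supseteq X$ lies in $\mathcal B$, and $B/X$ is a sum of copies of $S_0,\dots,S_{n-1}$. So $(\mathcal A,\mathcal B)$ is a two-sided $n$-cotorsion pair, and it is not regular.

**If $s=0$, the pair is not a right $n$-cotorsion pair.** The projectives and $M$ have the following property:

> If $x$ has degree $0$, $y$ has degree $1$, $dx=0$ and $\beta x=dy$, then $x=0$.

This property passes to direct sums and submodules, so it holds throughout $\mathcal A^\vee_{n-1}$.

Suppose $0\to S_1\to B\to X\to0$ is exact with $B\in\mathcal B$. Since $H^1(B^\bullet)=0$, a generator of $S_1$ equals $dx$ for some nonzero $x\in B^0$. Since $H^2(B^\bullet)=0$, we have $\beta x=dy$ for some $y\in B^1$. As $B^0=X^0$, the images of $x$ and $y$ in $X$ violate the property. Hence $X\notin\mathcal A^\vee_{n-1}$.

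This completes the proof of Theorem B. ∎

The arguments of §4.2 apply unchanged to arbitrary $\Gamma$-modules, with $\operatorname{Add}$ in place of $\operatorname{add}$.

## 5. Triangulated categories

### Proof of Theorem C

Part 1 follows from Theorems A and B, with $\mathcal J=\{0\}$.

For part 2, let $Y\in\mathcal Z$ and complete a left $\omega$-approximation to a triangle $Y\to W\to Y\langle1\rangle$. The long exact sequence gives $Y\langle1\rangle\in{}^{\perp_{\le n}}\omega=\mathcal Z$. The dual statement also holds, and $\mathcal Z$ is closed under extensions.

By [IY, Theorem 4.2], the quotient $\mathcal U=\mathcal Z/[\omega]$ is therefore triangulated with shift $\langle1\rangle$. Triangles of $\mathcal C$ with all three terms in $\mathcal Z$ induce triangles of $\mathcal U$. Dimension shifting along $Y\to W\to Y\langle1\rangle$ gives
$$\mathbb E^i(X,Y)\cong\operatorname{Hom}_{\mathcal U}(X,Y\langle i\rangle)\qquad(X,Y\in\mathcal Z,\ 1\le i\le n).\tag{4}$$

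We use the following observation twice.

$(*)$ *If $K\to A\to X$ is a triangle with $A,X\in\mathcal Z$ and $\mathbb E^1(\omega,K)=0$, then $K\in\mathcal Z$.*

Indeed, for $2\le i\le n$, the group $\mathbb E^i(\omega,K)$ lies between $\mathbb E^{i-1}(\omega,X)=0$ and $\mathbb E^i(\omega,A)=0$.

Recall that an aisle in $\mathcal U$ is a class $\mathcal A$, closed under summands and $\langle1\rangle$, such that every $X$ admits a triangle $A\to X\to X'$ with $A\in\mathcal A$ and $\operatorname{Hom}_{\mathcal U}(\mathcal A,X')=0$. Aisles correspond bijectively to $t$-structures. We regard them as classes of objects of $\mathcal Z$.

**From pairs to aisles.** Let $(\mathcal A,\mathcal B)$ be an $n$-cotorsion pair with $\mathcal A\cap\mathcal B=\omega$. Then $\mathcal A,\mathcal B\subseteq\mathcal Z$. The pair is regular by Theorem B, so $\omega=\mathcal A\cap\mathcal A^{\perp_1}$.

By (4) and the equality $\mathcal A={}^{\perp_{\le n}}\mathcal B$, the class $\mathcal A$ is closed under isomorphisms and summands in $\mathcal U$. Each $A\in\mathcal A$ admits a triangle $A\to W\to A'$ with $W\in\mathcal A^{\perp_1}$ and $A'\in\mathcal A$. Then $W\in\omega$, so $A\langle1\rangle\cong A'$ in $\mathcal U$.

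For $X\in\mathcal Z$, take a special precover $K\to A\to X$. By $(*)$, $K\in\mathcal Z$. By (4), $\operatorname{Hom}_{\mathcal U}(\mathcal A,K\langle1\rangle)=0$. So $\mathcal A$ is an aisle.

**From aisles to pairs.** Let $\mathcal A$ be an aisle in $\mathcal U$. It contains $\omega$ and is closed under summands in $\mathcal C$.

First let $X\in\mathcal Z$, and represent its truncation map by $f:A\to X$ in $\mathcal C$. After adding a right $\omega$-approximation of $X$, we may assume that $\operatorname{Hom}(\omega,f)$ is surjective. Complete $f$ to a triangle $K\to A\to X$. Then $\mathbb E^1(\omega,K)=0$, so $K\in\mathcal Z$ by $(*)$. The cone of $f$ in $\mathcal U$ is $K\langle1\rangle$, so $K\in\mathcal A^{\perp_1}$ by (4).

Next, $\omega$ is special preenveloping, because it is covariantly finite and $\mathbb E^1(\omega,\omega)=0$. The dual of Theorem A shows that $(\mathcal Z,\omega)$ is an $n$-cotorsion pair. So every $C\in\mathcal C$ admits a triangle $K'\to X\to C$ with $X\in\mathcal Z$ and $K'\in\mathcal Z^{\perp_1}\subseteq\mathcal A^{\perp_1}$. By (F1), the composite $A\to X\to C$ has a cocone that is an extension of $K'$ by $K$. Thus $\mathcal A$ is special precovering in $\mathcal C$.

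If $V\in\mathcal A\cap\mathcal A^{\perp_1}$, then $V\to W\to V\langle1\rangle$ splits, since $V\langle1\rangle\in\mathcal A$. Hence $\mathcal A\cap\mathcal A^{\perp_1}=\omega$. Condition (a) holds because $\mathcal A\subseteq\mathcal Z$. By Theorem A, $(\mathcal A,\mathcal A^{\perp_{\le n}})$ is an $n$-cotorsion pair with intersection $\omega$.

An $n$-cotorsion pair is determined by its left class, so the two constructions are mutually inverse. ∎

**Corollary 5.1.** *Let $\mathcal C$ be a Hom-finite Krull–Schmidt $(n+1)$-Calabi–Yau triangulated category over a field, with finitely many indecomposables. Two additive, summand-closed subcategories $\mathcal A,\mathcal B$ form an $n$-cotorsion pair if and only if:*

1. *$\mathbb E^i(\mathcal A,\mathcal B)=0$ for $1\le i\le n$; and*
2. *every indecomposable in $(\mathcal A\cap\mathcal B)^{\perp_{\le n}}$ lies in $\mathcal A$ or in $\mathcal B$.*

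*Proof.* Condition 1 is necessary, so assume it. The Calabi–Yau property says that $\mathbb E^i(X,Y)$ is dual to $\mathbb E^{n+1-i}(Y,X)$. Hence $\omega=\mathcal A\cap\mathcal B$ satisfies the hypotheses of Theorem C(2), and $\mathcal A,\mathcal B\subseteq\mathcal Z$.

Suppose $(\mathcal A,\mathcal B)$ is an $n$-cotorsion pair. The shift permutes the finitely many indecomposables of $\mathcal U$, so the aisle $\mathcal A$ is also closed under $\langle-1\rangle$. By (4), in any truncation triangle $A\to X\to X'$ we have $X'\in\mathcal B$. This triangle splits, since $\mathbb E^1(X',A)$ is dual to $\mathbb E^n(A,X')=0$. Condition 2 follows.

Conversely, assume condition 2. Let $X\in\mathcal A\setminus\omega$ be indecomposable, and represent $X\langle1\rangle$ by an indecomposable $X'\in\mathcal Z$. Then $\mathbb E^1(X',X)\ne0$ by (4), so $\mathbb E^n(X,X')\ne0$. Hence $X'\notin\mathcal B$, and so $X'\in\mathcal A$.

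Thus $\mathcal A$ is closed under $\langle1\rangle$, and
$$\operatorname{Hom}_{\mathcal U}(\mathcal A,\mathcal B)\cong\mathbb E^1(\mathcal A\langle1\rangle,\mathcal B)=0.$$
By condition 2, $\mathcal A$ is an aisle. Theorem C gives the $n$-cotorsion pair $(\mathcal A,\mathcal A^{\perp_{\le n}})$ with intersection $\omega$. By condition 2 again, an indecomposable of $\mathcal A^{\perp_{\le n}}\subseteq\mathcal Z$ lies in $\mathcal B$ or in $\omega\subseteq\mathcal B$. So $\mathcal A^{\perp_{\le n}}=\mathcal B$. ∎

**Corollary 5.2.** *Put $N=n(r+1)+1$. The number of $n$-cotorsion pairs in the $n$-cluster category of type $A_r$ is*
$$\frac1N\,[u^{r+1}]\left(\frac{1-u}{1-2u-u^2}\right)^{N}.$$

*Proof.* This category is $(n+1)$-Calabi–Yau. Its indecomposables correspond to the $n$-diagonals of an $(N+1)$-gon, namely the diagonals $(a,b)$ with $a<b$ and $b-a\equiv1\pmod n$. The groups $\mathbb E^1,\dots,\mathbb E^n$ between two of them all vanish exactly when the diagonals do not cross [BM, T].

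So $\mathcal A\cap\mathcal B$ is a dissection into cells having $nk+2$ sides, with $k\ge1$. A cell with $k=1$ contains no $n$-diagonal. In a cell with $k\ge2$, number the vertices cyclically. Every $n$-diagonal $(a,b)$ of the cell crosses $(a-1,a+n)$. In particular, consecutive shortest $n$-diagonals cross. The crossing graph of the cell is therefore connected.

By Corollary 5.1, $n$-cotorsion pairs correspond to dissections in which each cell with $k\ge2$ is assigned to $\mathcal A$ or to $\mathcal B$. Fix a root side, give every other side weight $y$, and include the degenerate polygon of weight $y$. Removing the cell at the root shows that the generating series satisfies
$$F=y+F^{n+1}+2\sum_{k\ge2}F^{nk+1}.$$
Equivalently, $F=y\,(1-F^n)/(1-2F^n-F^{2n})$. Lagrange inversion gives the formula. ∎

For $n=2$ and $r=1,2,3$, the numbers are $5,30,207$. The count for $n=1$, also obtained by decomposing into cells, is due to Holm, Jørgensen and Rubey [HJR].

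## 6. Complexes

We use cochain complexes. Let $S^m(N)$ be the module $N$ placed in degree $m$. Let $D^m(N)$ be the complex $N\xrightarrow{1}N$ in degrees $m,m+1$. For $i\ge1$ there are standard isomorphisms
$$\operatorname{Ext}^i(D^mN,X)\cong\operatorname{Ext}^i_R(N,X^m),\qquad\operatorname{Ext}^i(X,D^mN)\cong\operatorname{Ext}^i_R(X^{m+1},N),\tag{5}$$
$$\operatorname{Ext}^1(S^mR,X)\cong H^{m+1}X,\qquad\operatorname{Ext}^i(S^mN,X)\cong\operatorname{Ext}_R^i(N,Z^mX)\ \text{ for exact }X.\tag{6}$$
Those in (5) come from exact adjoint functors. The first in (6) follows from $0\to S^{m+1}R\to D^mR\to S^mR\to0$. For the second, $Z^m$ takes an injective resolution of an exact complex $X$ to an injective resolution of $Z^mX$.

We also use two published results. A class is *deconstructible* if it consists of all transfinite extensions of objects from some set.

- Let $\mathcal T$ be a set of complexes. Then $({}^{\perp_1}(\mathcal T^{\perp_1}),\mathcal T^{\perp_1})$ is a complete cotorsion pair. Its left class consists of the summands of transfinite extensions of objects of $\mathcal T\cup\{D^mR:m\in\mathbb Z\}$. This is the Eklof–Trlifaj theorem; see [SŠ, Theorem 2.13].
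- For a set $\mathcal S$ of modules, ${}^{\perp_1}(\mathcal S^{\perp_1})$ is deconstructible [GT, Chapters 6–7]. If a class $\mathcal A$ of modules is deconstructible, then so is $\widetilde{\mathcal A}$ [Š, Theorem 4.2(2)].

**Lemma 6.1.** *Suppose $\mathcal B\subseteq\mathcal A^{\perp_{\le n}}$. If $X$ has terms in $\mathcal A$ and $V$ has terms in $\mathcal B$, then*
$$\operatorname{Ext}^i(X,V)\cong\operatorname{Hom}_{K(R)}(X,V[i])\qquad(1\le i\le n),$$
*where $K(R)$ is the homotopy category.*

*Proof.* The cone $Q$ of $1_V$ is a product of disks on terms of $V$. By (5), $\operatorname{Ext}^i(X,Q)=0$ for $1\le i\le n$. Apply $\operatorname{Hom}(X,-)$ to $0\to V\to Q\to V[1]\to0$. A map $X\to V[1]$ lifts to $Q$ exactly when it is null-homotopic, which proves the case $i=1$. For $2\le i\le n$ we obtain $\operatorname{Ext}^i(X,V)\cong\operatorname{Ext}^{i-1}(X,V[1])$, and induction applies. ∎

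### Proof of Theorem D

Put $\mathcal Y=\mathcal A^{\perp_1}$ and $\omega=\mathcal A\cap\mathcal Y$. Clearly 4 implies 2 and 3.

**2 ⇒ 1.** Let $W\in\omega$. Choose an exact sequence $0\to K\to X\to S^0W\to0$ with $X\in\widetilde{\mathcal A}$ and $K\in(\mathrm{dg}\mathcal B)^\wedge_{n-1}$. The terms of $K$ lie in $\mathcal B^\wedge_{n-1}\subseteq\mathcal Y$. So $X^0\to W$ is a split epimorphism.

This map vanishes on boundaries. Since $X$ is exact, it factors through a map $Z^1X\to W$. That map extends to $X^1$, because $X^1/Z^1X\cong Z^2X\in\mathcal A$ and $W\in\mathcal Y$. Hence $W$ is a summand of $X^1=K^1\in\mathcal B^\wedge_{n-1}$. By Lemma 2.1(3), $W\in\mathcal B$, which is condition (a).

**3 ⇒ 1.** The preceding argument works in any abelian category. Its dual gives $\mathcal B\cap{}^{\perp_1}\mathcal B\subseteq\mathcal A$. Since regularity is self-dual, the pair is regular.

**1 ⇒ 4.** Consider the two classes
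$$\mathbf A_1=\widetilde{\mathcal A},\qquad\mathbf A_2={}^{\perp_1}\widetilde{\mathcal Y}.$$
The first is deconstructible, is closed under summands, and contains every $D^mR$. By (6), $\widetilde{\mathcal Y}$ is the right $\operatorname{Ext}^1$-orthogonal of the set of spheres on $\mathcal S\cup\{R\}$. By the quoted results, both $\mathbf A_1$ and $\mathbf A_2$ are left classes of complete cotorsion pairs, and $\mathbf A_2^{\perp_1}=\widetilde{\mathcal Y}$.

Each class is closed under shifts, contains all disks on objects of $\mathcal A$, and consists of complexes with terms in $\mathcal A$. For $\mathbf A_2$, the last two claims follow from (5): the class $\widetilde{\mathcal Y}$ has terms in $\mathcal Y$ and contains all disks on objects of $\mathcal Y$.

Let $\mathbf A$ be either class, and let $V\in\mathbf A\cap\mathbf A^{\perp_1}$. By (5), the terms of $V$ lie in $\omega$, hence in $\mathcal B$. Since $V[1]\in\mathbf A$, the sequence $0\to V\to\operatorname{Cone}(1_V)\to V[1]\to0$ splits. So $V$ is contractible. By Lemma 6.1, $\operatorname{Ext}^i(\mathbf A,V)=0$ for $1\le i\le n$. Theorem A now shows that $(\mathbf A,\mathbf A^{\perp_{\le n}})$ is a regular $n$-cotorsion pair.

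It remains to identify the classes. Formula (5) and Lemma 6.1 give
$$\widetilde{\mathcal A}^{\,\perp_{\le n}}=\mathrm{dg}\mathcal B,\qquad{}^{\perp_{\le n}}\widetilde{\mathcal B}=\mathrm{dg}\mathcal A.$$
So the first pair is $(\widetilde{\mathcal A},\mathrm{dg}\mathcal B)$.

By (6), $\mathbf A_2$ contains all spheres on objects of $\mathcal A$, and therefore $\mathbf A_2^{\perp_{\le n}}\subseteq\widetilde{\mathcal B}$. Conversely, let $X\in\mathbf A_2$ and $V\in\widetilde{\mathcal B}\subseteq\widetilde{\mathcal Y}$. For $1\le i\le n$, Lemma 6.1 gives
$$\operatorname{Ext}^i(X,V)\cong\operatorname{Ext}^1(X,V[i-1])=0.$$
Thus $\mathbf A_2^{\perp_{\le n}}=\widetilde{\mathcal B}$. By (1), $\mathbf A_2={}^{\perp_{\le n}}\widetilde{\mathcal B}=\mathrm{dg}\mathcal A$. ∎

Both outcomes occur. If $M$ is an $(n+1)$-cluster tilting module over an Artin algebra, then $\operatorname{Add}M$ is special precovering and satisfies (a), so its $n$-cotorsion pair lifts. The two-sided pair of §4.2, taken in $\operatorname{Mod}\Gamma$, does not lift.

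**Remark 6.2.** For $n\ge2$, [HMP, Theorem 6.10] concerns a left $n$-cotorsion pair in a category with enough injectives. It assumes that $\mathcal B$ contains the injectives, that $\operatorname{Ext}^{n+1}(\mathcal A,\mathcal B)=0$, and that $\operatorname{Ext}^1(\mathcal B,\mathcal B^\wedge_{n-1})=0$.

The last condition gives $\mathcal B\subseteq\mathcal A$. Every object then has an $\mathcal A$-resolution of length $n$, so $\operatorname{Ext}^{n+1}(\mathcal C,\mathcal B)=0$. For an embedding $C\subseteq I$ with $I$ injective, the map $\operatorname{Ext}^i(C,B)\to\operatorname{Ext}^{i+1}(I/C,B)$ is injective for $B\in\mathcal B$ and $1\le i\le n$, since $I\in\mathcal A$. Descending induction gives $\operatorname{Ext}^1(\mathcal C,\mathcal B)=0$. So $\mathcal B$ is the class of injectives and $\mathcal A=\mathcal C$.
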